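\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{xspace}

\newcommand\PI{PI\xspace}
\newcommand\PII{PII\xspace}
\newcommand\Z{{\mathbb Z}}
\newcommand\cW{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}

\title{Transitive Avoidance Games by Strategy Stealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In an avoidance game two players claim points of a board in turn,
  each trying not to be the first to own one of certain forbidden sets.
  Johnson, Leader and Walters proved that, whenever $n$ is neither a
  prime nor a power of~2, there is such a game on $n$ points that has a
  transitive automorphism group and is won by the first player. Most of
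  their work goes into the even case, which needs a delicate analysis
  of the rotations of subsets of $\Z_{2^a}$.

  We give a short, self-contained proof of their theorem. In the even
  case the first player uses a pairing strategy to reach a position
  from which a tie is impossible, and then steals his opponent's
  strategy. All we need to know about $\Z_{2^a}$ is that its
  non-trivial subgroups contain $2^{a-1}$.
\end{abstract}

\section{Introduction}
An \emph{avoidance game} is specified by a finite set, the
\emph{board}, and a family of subsets of it, the \emph{lines}. Two
players alternately claim free points, and whoever first owns all the
points of a line loses; if this never happens the game is drawn. The
game is \emph{transitive} if the permutations of the board that preserve
the family of lines act transitively on the points.

Owning points is a liability in such a game, and transitivity means that
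no opening move is safer than any other. It is therefore surprising that
the first player can ever force a win. Johnson, Leader and
Walters~\cite{JLW} showed that he can, for most board sizes.

\begin{theorem}[Johnson, Leader and Walters]\label{t:main}
  For every positive integer $n$ that is not a prime and not a power
  of~$2$, some transitive avoidance game on $n$ points is a win for the
  first player.
\end{theorem}

They also showed that there is no such game if $n$ is a power of 2 or is
3, 5 or 7, and found examples for 11 and 13 by computer. Gehnen and
Triesch~\cite{GT} later supplied examples for all primes $n\ge17$, so
the possible board sizes are now known exactly.

Our aim is to give a simpler proof of Theorem~\ref{t:main}. The odd case
is already easy in~\cite{JLW}, and the difficulty lies with even $n$. If
there is a transitive intersecting family containing one of each
complementary pair of $n/2$-sets then, as observed in~\cite{JLW},
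strategy stealing gives the result at once. Such families go back to
Isbell~\cite{Isbell}. However, Cameron, Frankl and Kantor~\cite{CFK}
showed that they do not exist when $n=3\cdot2^a$ with $a\ge2$. The
general even case is therefore handled in~\cite{JLW} by an explicit
strategy. The board is divided into an odd number of copies of
$\Z_{2^a}$, called bins, and the first player controls the sum over the
bins of the lexicographically maximal rotations of his set. This rests
on a technical lemma, proved through a chain of ten auxiliary results.
We know of no other proof that covers all these even sizes.

Our observation is that strategy stealing works after all, provided it
is postponed. Once the players hold opposite points in all the bins but
one, no symmetry can interchange their final sets, however the play
continues. If the last bin is still empty, there is also a symmetry
interchanging their \emph{current} sets. These are just the two things
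that a stealing argument needs, and the first player can force either
such a position or an easy win. So we have no use for maximal rotations,
or for any control over what happens inside a bin.

Several ingredients are taken from~\cite{JLW}: the reduction to
intersecting families, the construction for odd $n$ and, for even $n$,
the board, its symmetries, the pairing of opposite points and the
`direct win' that punishes a move in the wrong bin. Strategy stealing
and pairing are classical (see Hales and Jewett~\cite{HJ}), and building
an invariant intersecting family an orbit at a time is the idea behind
Isbell's work. What is new is Lemma~\ref{l:no-tie}, and its use to steal
a strategy in the middle of the game. We prove everything that we use.

\medskip
Section~\ref{s:tools} contains two general lemmas. We treat odd boards
in Section~\ref{s:odd} and even boards in Section~\ref{s:even};
Theorem~\ref{t:main} is the union of Propositions~\ref{p:odd}
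and~\ref{p:even}. We end with a question.

\medskip
Throughout, $X$ is the board, $n=|X|$ and $S^c=X\setminus S$. The first
and second players are called \PI and \PII. In the \emph{position}
$(A,B)$, \PI has claimed the set $A$ and \PII has claimed the set $B$. A
family is \emph{intersecting} if every two of its members meet.

\section{From achievement to avoidance}\label{s:tools}
Let $\cW$ be a family of $k$-subsets of $X$, where $k\le n/2$. Suppose
that the players claim points alternately, with no lines, until the
board is full. We say that \PI can \emph{achieve} $\cW$ if he can ensure
that his first $k$ points form a member of $\cW$.

\begin{lemma}\label{l:reduce}
  Suppose that $\cW$ is intersecting and invariant under a transitive
  group of permutations of $X$, and that \PI can achieve $\cW$. Then the
  avoidance game whose lines are the $k$-sets not in $\cW$ is transitive
  and a \PI win.
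\end{lemma}
\begin{proof}
  The group preserves the lines, so the game is transitive. Nobody can
  lose before his $k$th move. \PI makes his first $k$ points a member of
  $\cW$, and so survives that move. Since $2k\le n$, \PII must now make
  his own $k$th move. His $k$ points are disjoint from a member of
  $\cW$, so they do not form a member of $\cW$. Hence they form a line.
\end{proof}

The second lemma is the usual strategy stealing argument, started from a
position that need not be empty.

\begin{lemma}\label{l:steal}
  Let $n$ be even and let $\cW$ be a family of $n/2$-sets. Consider a
  position $(A,B)$, with \PI to move, such that
  \begin{enumerate}
    \item some permutation $g$ of $X$ preserves $\cW$ and interchanges
    $A$ and $B$;
    \item for every $n/2$-set $S$ containing $A$ and disjoint from $B$,
    either $S$ or $S^c$ is in $\cW$.
  \end{enumerate}
  Then \PI can achieve $\cW$ from this position.
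\end{lemma}
\begin{proof}
  Suppose that he cannot. As the game is finite, \PII then has a
  strategy that keeps \PI's final set out of $\cW$, and so, by the
  second condition, puts his own final set in $\cW$. Applying $g$, we
  get a strategy $\Phi$ with which the owner of $A$, moving
  \emph{second} against the owner of $B$, finishes with a set in $\cW$.

  Let \PI claim any free point as a spare, and then follow $\Phi$ as if
  the spare were free. Whenever $\Phi$ asks for the spare, he regards it
  as played and claims another free point as his new spare. After \PII's
  last move the spare is the only point that $\Phi$ regards as free, so
  $\Phi$ would take it. Thus \PI's final set is an outcome of $\Phi$,
  and lies in $\cW$. This is a contradiction.
\end{proof}

\section{Boards of odd size}\label{s:odd}
Here we use the `majority of majorities' game of~\cite{JLW}, with the
strategy phrased as a pairing.

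\begin{proposition}\label{p:odd}
  If $n=(2s+1)(2t+1)$ with $s,t\ge1$, then some transitive avoidance
  game on $n$ points is a \PI win.
\end{proposition}
\begin{proof}
  Divide $X$ into $2t+1$ bins of size $2s+1$, and let $\cW$ consist of
  the sets made up of $s+1$ points from each of $t+1$ bins. These sets
  have size $k=(s+1)(t+1)$, and $n-2k=2st-1>0$. Any two of them use a
  common bin, and meet there. Also, $\cW$ is invariant under the
  transitive group of all permutations that map bins to bins. By
  Lemma~\ref{l:reduce} it is enough to show that \PI can achieve $\cW$.

  To \emph{take} a point is to claim it. To \emph{take} an empty bin is
  to claim one of its points and arrange the other $2s$ into pairs. \PI
  begins by taking one bin and arranging the other $2t$ bins into pairs.
  Call a pair, of points or of bins, \emph{live} if nobody has played in
  it. The pairs that are live at any one time occupy disjoint parts of
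  the board, so each move of \PII spoils at most one of them. If \PII
  has just spoilt a pair, \PI takes its other member. Otherwise he takes
  one member of any live pair.

  He continues until no live pair is left after his move. He has then
  taken exactly one member of every pair. So he has taken $t+1$ bins,
  holds $s+1$ points in each of them, and holds nothing else.
\end{proof}

\section{Boards of even size}\label{s:even}
An even number that is not a power of 2 can be written as $n=bm$, where
$b\ge3$ is odd and $m\ge2$ is a power of~2. We fix such $b$ and $m$ for
this section.

\subsection{The game}
The board is $X=\Z_b\times\Z_m$, and \emph{bin $i$} is the set
$\{i\}\times\Z_m$. Let $G$ be the group of all permutations of the form
\[
  (i,u)\mapsto(i+c,\,u+r_i),\qquad\text{where } c\in\Z_b,\quad
  r_i\in\Z_m,\quad \sum_{i\in\Z_b}r_i=0.
\]
Since $c$ and any one of the $r_i$ can be chosen freely, $G$ is
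transitive.

The \emph{opposite} of a point $x=(i,u)$ is $\bar x=(i,u+m/2)$. This
splits the board into $n/2$ \emph{opposite pairs}. We write $\bar A$ for
the set of opposites of the points of $A$. Say that bin $i$
\emph{beats} bin $j$ if $j-i\in\{1,\dots,(b-1)/2\}$. Of any two distinct
bins exactly one beats the other, and $G$ preserves this relation.

\begin{defn}
  A set is \emph{tilted} if it has $m/2+1$ points in some bin $i$, has
  $m/2-1$ points in some bin $j$ beaten by bin $i$, and has $m/2$ points
  in every other bin.
\end{defn}

Two $n/2$-sets are disjoint only when they are complementary. Taking
complements exchanges the roles of $i$ and $j$, so the complement of a
tilted set is not tilted. Hence the tilted sets form a $G$-invariant
intersecting family of $n/2$-sets. Extend it, in any way, to a family
$\cW$ that is maximal among $G$-invariant intersecting families of
$n/2$-sets.

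It may happen that neither of two complementary $n/2$-sets lies in
$\cW$. The following lemma says that \PI can rule out such a tie well
before the end of the game.

\begin{lemma}\label{l:no-tie}
  Let $S$ be an $n/2$-set. Suppose that every bin, with at most one
  exception, contains a point $x$ with $x\in S$ and $\bar x\notin S$.
  Then $S$ or $S^c$ is in $\cW$.
\end{lemma}

We first show how this gives the result, and then prove it.

\subsection{The strategy}
\begin{proposition}\label{p:even}
  If $n$ is even and not a power of $2$, then some transitive avoidance
  game on $n$ points is a \PI win.
\end{proposition}
\begin{proof}
  By Lemma~\ref{l:reduce} it is enough to show that \PI can achieve
  $\cW$. Call a position \emph{good} if it has the form $(A,\bar A)$, it
  is \PI's turn, and at least one bin is empty. The starting position is
  good. We show that \PI can achieve $\cW$ from every good position, by
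  induction on the number of empty bins.

  Suppose first that exactly one bin is empty. Let $g$ fix that bin
  pointwise and send every other point to its opposite. As $b-1$ is
  even, we have $(b-1)m/2=0$ in $\Z_m$, so $g\in G$. Thus $g$ preserves
  $\cW$, and it interchanges $A$ and $\bar A$. Moreover, $A$ meets every
  bin but one, so Lemma~\ref{l:no-tie} applies to every $n/2$-set
  containing $A$ and disjoint from $\bar A$. By Lemma~\ref{l:steal}, \PI
  can achieve $\cW$.

  Now suppose that at least two bins are empty. Choose two of them, $i$
  and $j$, labelled so that bin $i$ beats bin $j$. \PI claims a point
  $x$ in bin~$i$. For as long as \PII plays neither at $\bar x$ nor in
  bin $j$, \PI answers each move $y$ with $\bar y$. This is legal, and
  it leaves bin $j$ empty and the position of the form
  $(A'\cup\{x\},\bar{A'})$. Eventually \PII must do one of two things.
  \begin{enumerate}
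    \item \emph{\PII claims $\bar x$.} Bin $j$ is still empty, so the
    position is good. Bin $i$ is no longer empty, so we are done by
    induction.

    \item \emph{\PII claims a point $y$ in bin $j$.} Then \PI claims
    $\bar x$, and goes on to secure a point from each untouched opposite
    pair: when \PII enters such a pair he claims its other point, and
    otherwise he plays in an untouched pair if there is one. At the end
    he owns $x$, $\bar x$, and a point from each of the $n/2-2$ opposite
    pairs other than $\{x,\bar x\}$ and $\{y,\bar y\}$. This accounts
    for all $n/2$ of his points. So he has $m/2+1$ points in bin $i$,
    $m/2-1$ in bin $j$, and $m/2$ in every other bin. His set is tilted,
    and therefore lies in $\cW$.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Proof of Lemma~\ref{l:no-tie}}
\begin{proof}
  Suppose that neither $S$ nor $S^c$ is in $\cW$. By maximality, adding
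  the $G$-orbit of $S$ to $\cW$ creates a complementary pair. No set in
  this orbit has its complement in $\cW$, as invariance would then give
  $S^c\in\cW$. So both members of the pair lie in the orbit, and it
  follows that some $g\in G$ interchanges $S$ and $S^c$.

  Since $b$ is odd, $h=g^b$ also interchanges $S$ and $S^c$. It maps
  each bin to itself, so
  \[
    h(i,u)=(i,\,u+r_i),\qquad\text{where }\sum_{i\in\Z_b}r_i=0.
  \]
  No point is fixed by $h$, so every $r_i$ is non-zero.

  Let bin $i$ contain a point $x$ with $x\in S$ and $\bar x\notin S$.
  The map $h^2$ preserves $S$ and rotates this bin by $2r_i$. If
  $2r_i\ne0$ then, because $m$ is a power of 2, some multiple of $2r_i$
  equals $m/2$ in $\Z_m$. Some power of $h^2$ would then send $x$ to
  $\bar x$, which is impossible. Hence $2r_i=0$, and so $r_i=m/2$.

  Thus $b-1$ of the $r_i$ are equal to $m/2$. As $b-1$ is even these sum
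  to zero, so the remaining $r_i$ is zero too. This is a contradiction.
\end{proof}

\section{Open Problems}
The brevity of our argument has a price: unlike the strategy
in~\cite{JLW}, ours is not explicit once only one bin is empty. It also
relies on the lines being large, since Lemma~\ref{l:steal} is about the
players' final sets. Johnson, Leader and Walters asked which
combinations of board size and line size allow a \PI win, and our method
says nothing about the following special case.

\begin{question}
  Is there a constant $r$ such that, for every $a\ge1$, some transitive
  avoidance game on $3\cdot2^a$ points, with all lines of size at most
  $r$, is a \PI win?
\end{question}

\end{document}
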